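\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\creg}{C_{reg}}

\title{Quadratic transformations, nested orbits and the cuspidal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Diller's theorem describing the orbit data realized by quadratic Cremona transformations that fix a cuspidal cubic. Realization comes down to whether three orbit segments are nested, and the hardest case is settled by adding three inequalities. The same sum produces the two families of data that must be excluded from the original statement.
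\end{abstract}

\maketitle

\section*{Introduction}

A concrete way to obtain a rational surface automorphism with positive entropy is to find a quadratic Cremona transformation of $\cp^2$ whose indeterminacy disappears after finitely many blowups. Bedford and Kim \cite{bk2} found such maps in an explicit family, and McMullen \cite{mcm} showed how to construct them from an invariant cubic curve. Diller \cite{dil} then asked which orbit patterns occur for quadratic transformations with an invariant cubic. Our purpose is to give a simple proof of his main result, the realization theorem for the cuspidal cubic (Theorem \ref{main} below).

A quadratic transformation $f$ has three base points $p_1^+,p_2^+,p_3^+$, possibly infinitely near, and $f^{-1}$ has three corresponding base points $p_j^-$. \emph{Orbit data} consist of positive integers $n_1,n_2,n_3$ and a permutation $\sigma\in\Sigma_3$. The map $f$ \emph{realizes} the data if the orbit of each $p_j^-$ first meets a base point of $f$ after $n_j-1$ steps, and that base point is $p^+_{\sigma(j)}$ (see \S\ref{lift}). In this case $f$ lifts to an automorphism of a blowup of $\cp^2$. The characteristic polynomial $P$ of its action on $H^2$ depends only on the data.

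Let $C$ be an irreducible cubic, with smooth locus $\creg$ identified with a group $\C/\Gamma$. One says that $f$ \emph{properly fixes} $C$ if $f(C)=C$ and neither $f$ nor $f^{-1}$ is indeterminate at a singular point of $C$. Then each $p_j^\pm$ lies over a point $z_j^\pm\in\creg$, and $f$ acts on $\creg$ by $z\mapsto az+b$. The number $a$ is the \emph{multiplier} of $f$. We prove all three of Diller's theorems about irreducible cubics, and we keep his numbering.

\begin{theo}\label{exist}
Let $\tau(z)=az+b$ be an automorphism of $C$, and let $z_1^+,z_2^+,z_3^+\in\creg$. A quadratic transformation $f$ that properly fixes $C$, restricts to $\tau$, and has base points over the $z_j^+$ exists if and only if $a\sum z_j^+=3b\neq0$. It is then unique, and $z_j^-=az_j^+-2b$.
\end{theo}

\begin{theo}\label{which}
If orbit data for which $P$ has a root outside the unit circle are realized by a quadratic transformation properly fixing $C$, then $C$ is cuspidal, or is a square or hexagonal torus. There are examples on the cuspidal cubic and on a torus, but the tori account for only finitely many such data.
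\end{theo}

\begin{theo}\label{main}
Fix orbit data and a number $a\in\C^*$ that is not a root of unity. The data are realized by a quadratic transformation that properly fixes $C$ with multiplier $a$ if and only if
\begin{enumerate}
\item $C$ is cuspidal;
\item $P(a)=0$;
\item $\sigma=\id$ in case $n_1=n_2=n_3$;
\item $\sigma$ does not interchange two indices $i\neq j$ with $n_i=n_j$;
\item if $\sigma$ is a $3$-cycle, then $(n_1,n_2,n_3)$ is not a rearrangement of $(1,n,n)$ or $(2,2,n)$ for any $n$.
\end{enumerate}
The transformation is unique up to conjugation by a linear map preserving $C$. It lifts to an automorphism of a rational surface with entropy $\log\lambda$, where $\lambda>1$ is a Galois conjugate of $a$.
\end{theo}

Condition (5) is absent from \cite[Theorem 3]{dil}, but the theorem is false without it.\footnote{We refer to the arXiv text. In the last paragraph of the proof of Theorem 3.6 there, the factor $1+a^{n_1}+a^{n_1+n_3}$ reappears as $1+a^{n_3}+a^{n_1+n_3}$, and the two families are lost at that point.} In these two families one orbit reaches a base point a step too early. By Example \ref{cyclic}, both families contain infinitely many data for which (2)--(4) can be met. The exceptions themselves are known. They appear in Kim and Klassen \cite[\S1]{kk} and in Kim \cite[Theorem 2.1]{kim}, for cyclic $\sigma$ and real $a$.

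Diller's argument solves for the base points separately for each of the three types of permutation. It compares the results with Bedford and Kim's formula for $P$ \cite{bk1}, and then studies collisions between orbits by manipulating the explicit solutions. Kim obtains the corrected list from those solutions and a table of Diller and Kim \cite{dk}, which gives, case by case, the order of the orbit points along the real cubic. The more general criteria of McMullen \cite{mcm} and Uehara \cite{ueh} require one to exclude periodic roots of a Weyl group element, which leaves the collision problem to be solved for any given data.

The proof of Theorem \ref{main} given here needs no formula for the base points or for $P$, no table, and no root system. Its main new observation is that if two orbits overlap improperly when $\sigma$ is cyclic, one gets three inequalities whose sum is the equation $P(a)=0$. All three must then be equalities, and the equalities describe exactly the families in (5). Several other ingredients are borrowed. The link between base points and eigenvectors is McMullen's \cite[\S7]{mcm}, the use of the conjugation $a\mapsto a^{-1}$ is Diller's, and the real ordering of orbit points is exploited in \cite{dk}. Our handling of infinitely near points is that of \cite[\S2]{ueh}, restricted to points on $C$.

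In \S1 we prove Theorem \ref{exist} by restricting conics to $C$. In \S2 we give criteria for realization and describe the roots of $P$. Theorems \ref{which} and \ref{main} are proved in \S3. Reducible cubics, which are also studied in \cite{dil}, are not considered.

\section{Quadratic transformations with an invariant cubic}

We recall the classical facts that we need and then prove Theorem \ref{exist}.

\subsection{Divisors on a cubic}
Taking a flex as origin identifies $\creg$ with $\C/\Gamma$. The discrete group $\Gamma$ has rank $2$, $1$ or $0$ according as $C$ is smooth, nodal or cuspidal. Two divisors of equal degree on $\creg$ are linearly equivalent on $C$ exactly when they have the same sum in $\C/\Gamma$, and the class $h$ of a line section has sum $0$ (see \cite[\S II.6]{har}). The automorphisms of $C$ are the maps $z\mapsto az+b$ with $a\Gamma=\Gamma$. In particular, $a$ is a root of unity unless $C$ is cuspidal. In the cuspidal case we may take $\creg=\{(z,z^3):z\in\C\}$, so that each map $z\mapsto cz$, $c\ne 0$, is induced by a linear map of the plane.

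For $d\le2$, restriction $H^0(\cp^2,\mathcal O(d))\to H^0(C,\mathcal O_C(d))$ is bijective, since $H^0$ and $H^1$ of $\mathcal O_{\cp^2}(d-3)$ vanish.

\subsection{Nets of conics}
We use the standard description of quadratic transformations \cite[Chapter 2]{alb}. They are the maps given by a basis of the net of conics through three non-collinear points, which may be infinitely near along a smooth branch. Such a map factors as $f=\pi^-\circ(\pi^+)^{-1}$, where $\pi^\pm:Y\to\cp^2$ blows up the points $p_j^\pm$. Let $H^\pm$ be the pullbacks of the class of a line, and let $E_j^\pm$ be the total exceptional classes. The base points are indexed so that
\begin{equation}\label{classes}
H^-=2H^+-\textstyle\sum_i E_i^+,\qquad H^--E_j^-=H^+-E_j^+ .
\tag{A}
\end{equation}
Thus $E_i^+-E_j^+=E_i^--E_j^-$. Asking whether this class is effective shows that $p_j^+$ is infinitely near to $p_i^+$ if and only if $p_j^-$ is infinitely near to $p_i^-$.

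If $f$ properly fixes $C$, then the multiplicities of $C$ at the $p_j^+$ are at most $1$, and they sum to $2\deg C-\deg f(C)=3$. So each $p_j^+$ lies on $C$ or its proper transform, and likewise each $p_j^-$. We write $D^\pm=\sum[z_j^\pm]$ for the resulting divisors on $\creg$.

\begin{proof}[Proof of Theorem \ref{exist}]
If $f$ exists, restricting \eqref{classes} to the proper transform of $C$ gives
$$
\tau^*h\sim 2h-D^+,\qquad \tau^*(h-[z_j^-])\sim h-[z_j^+].
$$
On taking sums in $\C/\Gamma$, these become $a\sum z_j^+=3b$ and $z_j^-=az_j^+-2b$. Non-collinearity of the base points means that $\sum z_j^+\ne0$.

Conversely, suppose $a\sum z_j^+=3b\neq 0$. Then $D^+$ determines three non-collinear points along $C$, and $\tau^*h\sim2h-D^+$. Restriction to $C$ therefore identifies the conics through these points with $H^0(C,\tau^*\mathcal O_C(1))$. The pullbacks by $\tau$ of the three homogeneous coordinates form a basis of this space. The corresponding conics define a quadratic transformation $f$ with $f|_C=\tau$, and up to a common scalar no other basis does so. Finally, the proper transform of $C$ has class $3H^+-\sum E_j^+=3H^--\sum E_j^-$. So $C$ has multiplicity one at each $p_j^-$, and $f$ properly fixes $C$.
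\end{proof}

\section{Orbit data and automorphisms}

Here we reduce realization to a question about the relative position of three orbit segments, and we express the condition $P(a)=0$ by linear equations.

\subsection{Orbits of base points}\label{lift}
Let $f$ properly fix $C$, with $f|_C=\tau$. For $z\in\creg$ put $(z,0)=z$. Let $(z,m+1)$ be the point over $z$ on the proper transform of $C$ after $(z,m)$ is blown up. We call $m$ the \emph{height} of $(z,m)$, and we order the points over $z$ by height. For an effective divisor $D$ on $\creg$, let $X_D$ be the blowup of all points $(z,m)$ with $m<D(z)$.

By \S1, $f$ lifts to an isomorphism $X_{D^+}\to X_{D^-}$ that restricts to $\tau$ on $C$. It therefore acts on the points not yet blown up by
\begin{equation}\label{F}
F\big(z,\,D^+(z)+m\big)=\big(\tau z,\,D^-(\tau z)+m\big),\qquad m\geq0,
\tag{B}
\end{equation}
and it lifts to an isomorphism $X_{D^++B}\to X_{D^-+\tau B}$ for each effective $B$. Note that $F$ is a bijection from the points other than the $p_j^+$ to the points other than the $p_j^-$, and that it preserves order.

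We say that $f$ \emph{realizes} the data $n_1,n_2,n_3,\sigma$ if $F^{n_j-1}(p_j^-)$ is defined and equal to $p^+_{\sigma(j)}$ for every $j$. This is the formulation in \cite{ueh} of the notion in \cite[\S2.1]{dil}.

Suppose this holds, and put $N=n_1+n_2+n_3$. The $N$ points $F^k(p_j^-)$, $0\le k<n_j$, are distinct, since $F$ is injective and omits the values $p_i^-$. A point $q$ below $F^k(p_j^-)$ is again one of these $N$ points. Indeed, everything below $p_j^-$ is a base point of $f^{-1}$, so the backward orbit of $q$ reaches some $p_i^-$ within $k$ steps. Hence the $N$ points are exactly those blown up in $X_D$, where $D=\sum_{j,k}[\tau^kz_j^-]$. Since $\tau(D-D^+)=D-D^-$, the map $f$ lifts to an automorphism of $X_D$.

Let $H\in H^2(X_D,\Z)$ be the class of a line, let $E_{j,k}$ be the total exceptional class of $F^k(p_j^-)$, and put $R=H-\sum_jE_{j,0}$. By \eqref{classes}, the automorphism pushes classes forward by the map
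\begin{equation}\label{w}
\begin{gathered}
w:\quad H\mapsto H+R,\qquad E_{j,n_j-1}\mapsto E_{\sigma(j),0}+R,\\
E_{j,k}\mapsto E_{j,k+1}\quad(k<n_j-1).
\end{gathered}
\tag{C}
\end{equation}
By the theorems of Gromov \cite{gro} and Yomdin \cite{yom}, its entropy is the logarithm of the spectral radius of $w$.

Realization requires $\tau^{n_j-1}z_j^-=z^+_{\sigma(j)}$ for each $j$. Assuming this, consider the \emph{segments}
$$
O_j=\{z_j^-,\tau z_j^-,\dots,\tau^{n_j-1}z_j^-\}\subset\creg,
$$
and suppose that each lies in an infinite $\tau$-orbit. We call $O_i$ \emph{interior} to $O_j$ if $O_i\subset O_j$ and $O_i$ contains neither endpoint of $O_j$. We call the segments \emph{nested} if for all $i\ne j$ one of the following holds: $O_i$ and $O_j$ are disjoint; one is interior to the other; or $O_i=O_j$ and $\sigma=\id$.

\begin{lem}\label{nest}
If the segments are nested, then $f$ realizes the data. It does not realize the data in either of the following cases.
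\begin{itemize}
\item[(a)] Both $z_j^-$ and $n_j$ are constant along some nontrivial cycle of $\sigma$.
\item[(b)] For some $i\neq j$ we have $z_j^-=\tau z_i^-$ and $n_i=n_j\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
Assume the segments are nested, and fix $j$. Let $m$ be the height of $p_j^-$, and let $\nu(z)$ count the segments interior to $O_j$ that contain $z$. If $z,\tau z\in O_j$, then the $D^+(z)$ segments that end at $z$ and the $D^-(\tau z)$ segments that begin at $\tau z$ are all interior to $O_j$. Hence
$$
\nu(z)-D^+(z)=\nu(\tau z)-D^-(\tau z)\ge0,
$$
and \eqref{F} gives $F(z,m+\nu(z))=(\tau z,m+\nu(\tau z))$. Since $\nu$ vanishes at both ends of $O_j$, we obtain $F^{n_j-1}(p_j^-)=(z^+_{\sigma(j)},m)$. This point is $p^+_{\sigma(j)}$. For if $\sigma=\id$, then $p_j^+$ and $p_j^-$ have equal heights by \S1.2, and otherwise nesting forces all base points to have height $0$.

Now assume that $f$ realizes the data, and write $n$ for the common length in (a) or (b). In case (a), $F^{n-1}$ preserves order, and the $p_j^+$ are ordered in the same way as the $p_j^-$. So $\sigma$ preserves a total order on a nontrivial cycle, which is impossible. In case (b), $F(p_i^-)$ lies above $p_j^-$ by \eqref{F}. Hence the base point $F^{n-1}(p_i^-)$ of $f$ lies above $F^{n-2}(p_j^-)$. The latter is then also a base point of $f$, so $F^{n-1}(p_j^-)$ is undefined, a contradiction.
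\end{proof}

In the nested case one can blow up the three orbits one at a time, as in \cite{dil}. Take shorter orbits first, and equal segments from the bottom up. The heights just found show that each orbit consists of ordinary points when its turn comes.

\subsection{Roots of the characteristic polynomial}
For any orbit data, realized or not, \eqref{w} defines an isometry $w$ of the lattice with orthogonal basis $H,E_{j,k}$, where $H^2=1$ and $E_{j,k}^2=-1$. By definition, $P$ is its characteristic polynomial. As $w$ is an isometry, this is also the characteristic polynomial of the pullback $w^{-1}$.

\begin{lem}\label{roots}
Suppose $a\in\C^*$ is not a root of unity. Then the system
\begin{equation}\label{orbit}
a^{n_j}y_j=y_{\sigma(j)}+1,\qquad j=1,2,3,
\tag{D}
\end{equation}
has a unique solution, which lies in $\Q(a)^3$. We have $P(a)=0$ if and only if $s=y_1+y_2+y_3$ satisfies
\begin{equation}\label{sum}
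a(s+1)=s+2.
\tag{E}
\end{equation}
In that case the spectral radius $\lambda$ of $w$ exceeds $1$, and $a$, $\lambda$, $\lambda^{-1}$ are Galois conjugate.
\end{lem}

\begin{proof}
Following the homogeneous system around a cycle of $\sigma$ gives $a^My_j=y_j$ with $M>0$, and so $y_j=0$. This proves the first assertion.

A linear form $\xi$ with $\xi\circ w=a\xi$ is determined by the numbers $y_j=\xi(E_{j,0})$ and $c=\xi(R)$, through $\xi(E_{j,k})=a^ky_j$ and $\xi(H)=s+c$. By \eqref{w}, the conditions on these numbers are
$$
a^{n_j}y_j=y_{\sigma(j)}+c,\qquad a(s+c)=s+2c .
$$
If $c=0$ then $\xi=0$. So $a$ is an eigenvalue exactly when there is a solution with $c=1$.

The last assertion is standard. The generalized eigenspaces for eigenvalues of modulus greater than $1$ span a totally isotropic subspace defined over the reals. In signature $(1,N)$ it has dimension at most one. The same holds for modulus less than $1$. By Kronecker's theorem, $a$ has a conjugate $\lambda$ with $|\lambda|>1$, which is therefore real and is the only such eigenvalue. It is positive because $w(H)\cdot H>0$, so that $w$ preserves each half of the light cone. Since $\det w=\pm1$, the number $a$ is a unit. So it also has a conjugate of modulus less than $1$, which can only be the eigenvalue $\lambda^{-1}$.
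\end{proof}

\begin{eg}\label{cyclic}\upshape
If $\sigma$ is a $3$-cycle and $N\ge10$, then $P$ has a root in $(1,2)$. Indeed, \eqref{orbit} shows that each $(a^N-1)y_j$ is a sum of three powers of $a$. So $(a-1)(s+1)$ tends to $9/N<1$ as $a$ decreases to $1$, and it exceeds $1$ at $a=2$. Hence \eqref{sum} holds somewhere in between.
\end{eg}

\section{Realization on irreducible cubics}

We first dispose of the cubics without a cusp. The proof of Theorem \ref{main}, in \S\ref{cusp}, does not depend on this.

\subsection{Smooth and nodal cubics}

\begin{proof}[Proof of Theorem \ref{which}]
The isometry $w$ fixes $K=3H-\sum E_{j,k}$. A real eigenvector for the root outside the unit circle is isotropic, orthogonal to $K$, and not proportional to $K$. This forces $K^2=9-N<0$.

Suppose $a=1$. Then $D^+=\tau^2D^-$ by Theorem \ref{exist}, so the divisor $D=D^-+\tau D^-+\tau^2D^-$ satisfies $\tau(D-D^+)=D-D^-$. By \eqref{F}, the orbits of the $p_j^-$ stay among the nine points blown up in $X_D$. This contradicts $N\geq 10$.

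Suppose $a$ has finite order $m>1$, so that $\tau^m=\id$. The points $z_j^-$ and $z^+_{\sigma(j)}$ lie in the same $\tau$-orbit, so $D^+$ and $D^-$ have equal degree on every orbit. By \eqref{F}, $F^m$ is the identity wherever it is defined. Since $p_j^-$ is not a value of $F$, it follows that $n_j\le m$, and so $m\geq4$. If $C$ is not cuspidal, then $\Gamma$ must be a square or hexagonal lattice, and all $n_j\le6$.

The cuspidal case occurs by Theorem \ref{main} and Example \ref{cyclic}. For a torus we use \cite[Example 3.3]{dil}. Take $\Gamma=\Z[i]$, $\tau(z)=iz+5/9$ and $9z_j^+=i,4i,7i$. Theorem \ref{exist} gives a map $f$ with $9z_j^-=7,4,1$, and $\tau^3$ sends these three points to $z_3^+,z_1^+,z_2^+$. Along each segment, $9z$ runs through $1$, $2+i$, $1+2i$, $i$ modulo $3$, so the twelve points are distinct. Thus $f$ realizes cyclic data with all $n_j=4$, and Example \ref{cyclic} applies.
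\end{proof}

\subsection{The cuspidal cubic}\label{cusp}
The following proposition is the heart of the matter. Conditions (3)--(5) are those of Theorem \ref{main}.

\begin{prop}\label{key}
Let $a$ be a root of $P$ that is not a root of unity, and let $(y_j)$ solve \eqref{orbit}. Then no $y_j$ vanishes. If \textup{(3)--(5)} hold, the segments $O_j=\{y_j,ay_j,\dots,a^{n_j-1}y_j\}$ are nested. If \textup{(3)} holds and \textup{(5)} fails, then $y_j=ay_i$ and $n_i=n_j\geq2$ for some $i\ne j$.
\end{prop}

\begin{proof}
All assertions are invariant under Galois conjugation, so by Lemma \ref{roots} we may assume $a>1$. Iterating $y_j=a^{-n_j}(1+y_{\sigma(j)})$ writes $y_j$ as a convergent series of positive terms. Thus $O_j$ is an increasing sequence, running from $y_j>0$ to $(y_{\sigma(j)}+1)/a$. Lemma \ref{roots} also gives an automorphism $x\mapsto x'$ of $\Q(a)$ with $a'=a^{-1}$.

\smallskip
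\emph{Step 1: if $\sigma^2=\id$ and $y_j=a^ky_i$, then $n_i=n_j+2k$.}
Conjugating \eqref{orbit} gives $y_j'=a^{n_j}(y'_{\sigma(j)}+1)$. Since $\sigma^2=\id$, this says that the triple $(-1-y'_{\sigma(j)})_j$ also solves \eqref{orbit}. By uniqueness,
$$
y_j'=-1-y_{\sigma(j)}=-a^{n_j}y_j .
$$
The conjugate of $y_j=a^ky_i$ is therefore $a^{n_j}y_j=a^{n_i-k}y_i$, whence $n_j+k=n_i-k$. So two segments that meet have the same midpoint: they are equal, or one is interior to the other. Note that this step uses only \eqref{orbit} and the automorphism $x\mapsto x'$.

\smallskip
\emph{Step 2: if $\sigma\ne\id$ and \textup{(3)}, \textup{(4)} hold, then the $y_j$ are distinct.}
Suppose $y_i=y_j$ with $i\neq j$. Then \eqref{orbit} remains true when $\sigma$ is replaced by $(ij)\circ\sigma$. One of these two permutations is a transposition, so Step 1 gives $n_i=n_j$. By \eqref{orbit}, $y_{\sigma(i)}=y_{\sigma(j)}$. By (4) we have $\sigma\neq(ij)$, so $\{\sigma(i),\sigma(j)\}\neq\{i,j\}$. Hence $y_1=y_2=y_3$, and then $n_1=n_2=n_3$, contrary to (3).

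Steps 1 and 2 prove the proposition when $\sigma^2=\id$. From now on $\sigma$ is a $3$-cycle.

\smallskip
\emph{Step 3: if \textup{(3)} and \textup{(5)} hold, then the segments are nested.}
By Step 2, the segments have distinct first points and distinct last points. If they are not nested, then two of them overlap in such a way that $O_i$ begins before $O_j$ begins, $O_j$ begins no later than $O_i$ ends, and $O_i$ ends before $O_j$ ends. Both lie in one geometric progression of ratio $a$, so
$$
ay_i\le y_j,\qquad ay_j\le y_{\sigma(i)}+1,\qquad a(y_{\sigma(i)}+1)\le y_{\sigma(j)}+1 .
$$
Let $l$ be the third index, and note that $ay_l\le a^{n_l}y_l=y_{\sigma(l)}+1$. According as $\sigma$ is $i\mapsto j\mapsto l$ or $j\mapsto i\mapsto l$, we have
\begin{align}
ay_i&\le y_j, & a(y_j+1)&\le y_l+1, & ay_l&\le y_i+1,\label{one}\tag{I}\\
ay_i&\le y_j, & ay_j&\le y_l+1, & a(y_l+1)&\le y_i+1.\label{two}\tag{II}
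\end{align}
In either row the three inequalities add up to $a(s+1)\le s+2$. By \eqref{sum}, all three are equalities. Comparing with \eqref{orbit}, we find $n_i=n_j$ and $n_l=1$ in case \eqref{one}, and $n_i=n_j=2$ in case \eqref{two}. Both contradict (5).

\smallskip
\emph{Step 4: the exceptional families.}
Suppose that (3) holds and (5) fails. We can name the indices so that one of the following is true:
\begin{itemize}
\item $\sigma$ is $i\mapsto j\mapsto l$, with $n_i=n_j=n\ge2$ and $n_l=1$;
\item $\sigma$ is $j\mapsto i\mapsto l$, with $n_i=n_j=2$.
\end{itemize}
Put $\delta=y_j-ay_i$, and subtract the left sides from the right sides in \eqref{one} or \eqref{two}, respectively. By \eqref{orbit}, the differences are $\delta,\ a^n\delta,\ 0$ in the first case and $\delta,\ -a\delta,\ a^2\delta$ in the second. By \eqref{sum} they add up to zero. Since $a>1$, we conclude that $\delta=0$.
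\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) is necessary by \S1.1, so let $C$ be cuspidal. Suppose $f$ properly fixes $C$ with $\tau(z)=az+b$. Then $b\neq0$ by Theorem \ref{exist}, and after a linear conjugation preserving $C$ we have $b=1/3$. In the coordinate
$$
y=z+\frac1{3(a-1)}
$$
the map $\tau$ becomes $y\mapsto ay$. Let $y_j$ be the coordinate of $z_j^-$. The relation $z_j^-=az_j^+-2b$ says that $\tau z_j^+$ has coordinate $y_j+1$. The condition $a\sum z_j^+=3b$ becomes $\sum z_j^-=-1$, that is, $(a-1)(s+1)=1$, which is \eqref{sum}. So by Theorem \ref{exist}, a triple $(y_j)$ comes from a map $f$ normalized in this way if and only if it satisfies \eqref{sum}, and it then determines $f$. Moreover, the equations $\tau^{n_j-1}z_j^-=z^+_{\sigma(j)}$, which any realization must satisfy, are exactly \eqref{orbit}.

By Lemma \ref{roots}, there is therefore no realization unless $P(a)=0$, and when $P(a)=0$ there is exactly one normalized candidate $f$. This proves uniqueness and the necessity of (2).

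If (3) or (4) fails, then $n_j$ has a constant value $n$ along a nontrivial cycle of $\sigma$. The solution of \eqref{orbit} along that cycle is $y_j=1/(a^n-1)$, so $f$ does not realize the data, by Lemma \ref{nest}(a). If (3) holds and (5) fails, the same conclusion follows from Proposition \ref{key} and Lemma \ref{nest}(b).

If (3)--(5) all hold, then the segments are nested by Proposition \ref{key}, and $f$ realizes the data by Lemma \ref{nest}. By \S\ref{lift} it lifts to an automorphism with entropy $\log\lambda$, and by Lemma \ref{roots} the number $\lambda>1$ is Galois conjugate to $a$.
\end{proof}

\end{document}
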